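\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the cubic chromatic bound for capped graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered graph is capped if, for all vertices $a<b<c<d$, the edges $ac$ and
$bd$ force the edge $ad$. Wang recently proved that capped graphs satisfy
$\chi\le\min\{3^{\omega-1},18\omega^3\}$. We give a short, self-contained proof
of both bounds, with $18$ replaced by $4$. The cubic bound comes from
breadth-first search. The exponential bound comes from an induction that colors
one vertex at a time.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. An \emph{ordered graph} has a linear order $<$ on
its vertices, which we read from left to right. It is \emph{capped} if, whenever
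$a<b<c<d$ and $ac,bd$ are edges, $ad$ is also an edge. The cases $a=b$ and $c=d$
being trivial, we use this condition in the form
\begin{equation}\label{cap}
 ac,\,bd\in E(G)\ \text{ and }\ a\le b<c\le d
 \quad\Longrightarrow\quad ad\in E(G). \tag{C}
\end{equation}
It is preserved by taking induced subgraphs and by reversing the order.

In their work on polygon visibility graphs, Davies, Krawczyk, McCarty and
Walczak~\cite{DKMW} proved that capped graphs with clique number $\omega\ge2$
satisfy $\chi\le4^\omega(\omega-1)$, and they conjectured a polynomial bound.
Wang~\cite{Wang} proved the conjecture by showing that
$\chi\le\min\{3^{\omega-1},18\omega^3\}$. To our knowledge, this is the best
previous result and the only previous proof of a polynomial bound. We give a
simpler proof of a slightly stronger statement.

\begin{theorem}\label{main}
Every nonempty capped graph $G$ with clique number $\omega$ satisfies
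\[
 \chi(G)\le\omega(2\omega-1)^2<4\omega^3
 \qquad\text{and}\qquad
 \chi(G)\le3^{\omega-1}.
\]
\end{theorem}

\paragraph{What is borrowed.}
The partition of the edges into $\omega-1$ triangle-free capped graphs is due to
Davies et al.~\cite{DKMW}, and its formulation by ranks (Lemma~\ref{ranks}) is
Wang's. Two further ideas come from~\cite{Wang}: deleting a sparse set of edges
so that ranks increase along left-to-right paths, and proving $3$-colorability by
extending a coloring from a monochromatic boundary. Everything we use is proved
below.

\paragraph{What is new.}
Wang's proof has two long parts, and we replace both.
\begin{itemize}
\item To find the sparse set of edges, Wang builds an auxiliary graph for each
pair of ranks, proves that it is capped with clique number at most four, colors
it using the exponential bound, and selects a forest from each color class. We
instead run one breadth-first search for each interval of ranks
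(Lemma~\ref{bfs}). In particular, the cubic bound no longer depends on the
exponential bound or on the triangle-free case.
\item To $3$-color triangle-free capped graphs, Wang colors the whole
neighborhood of the boundary at once. This requires contracting the remaining
components, checking that the resulting graph is capped, and a second induction
showing that it is bipartite. We use a symmetric induction hypothesis, with a
monochromatic boundary on each side (Lemma~\ref{extend}). It lets us color one
vertex at a time, with no auxiliary graph.
\end{itemize}

\section{Ranks}

Let $G$ be a nonempty capped graph with clique number $\omega$. Write
$N_{\le u}(v)$ for the set of neighbors $w$ of $v$ with $w\le u$. The
\emph{rank} $p(uv)$ of an edge $uv$ with $u<v$ is the size of a largest clique in
$N_{\le u}(v)$. Thus $1\le p(uv)\le\omega-1$. For $1\le i\le j\le\omega-1$, let
$G_{ij}$ be the spanning subgraph of $G$ formed by the edges with rank in
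$[i,j]$. Ranks are always computed in $G$.

\begin{lemma}\label{ranks}
Each $G_{ij}$ is capped, and every triangle $a<b<c$ of $G$ has $p(ab)<p(bc)$.
\end{lemma}

\begin{proof}
Let $ac,bd$ be edges with $a<b<c<d$. By \eqref{cap}, $ad$ is an edge of $G$ and
$N_{\le a}(c)\subseteq N_{\le a}(d)\subseteq N_{\le b}(d)$. Hence
$p(ac)\le p(ad)\le p(bd)$, which proves the first statement.

If $a<b<c$ is a triangle and $w\in N_{\le a}(b)$, then \eqref{cap} applied to
$wb,ac$ gives the edge $wc$. So adding $b$ to a clique in $N_{\le a}(b)$ gives a
larger clique in $N_{\le b}(c)$.
\end{proof}

\section{The cubic bound}

\begin{lemma}\label{bfs}
In any capped graph, each vertex can mark at most four of its incident edges so
that the following holds. If $a<b<c$ and $ab,bc$ are unmarked edges, then there
is a triangle $w<b<c$ or a triangle $a<b<w$.
\end{lemma}

\begin{proof}
We may assume that the graph is connected and that its vertices are
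$1<\dots<n$. Run breadth-first search from the root $1$. When a vertex $w$ leaves
the queue, append its undiscovered neighbors $v$ in decreasing order of $|v-w|$,
breaking ties arbitrarily. Write $u\prec v$ if $u$ is discovered before $v$, and
write $v^*$ for the parent of a non-root vertex $v$. The search has two immediate
properties.
\begin{itemize}
\item[(B1)] The parent $v^*$ is the first neighbor of $v$ to be discovered, and
$u^*\prec v^*$ implies $u\prec v$.
\item[(B2)] If $z$ lies strictly between $z^*$ and a neighbor $v$ of $z^*$, then
$v\prec z$.
\end{itemize}

Call a non-root neighbor $x$ of $y$ \emph{bad for $y$} if $x$ lies strictly
between $x^*$ and $y$, and $x^*$ is not adjacent to $y$. Each vertex $y$ marks
the edges $xy$ such that $x$ is bad for $y$.

Let $ab,bc$ be unmarked edges with $a<b<c$. Then $b$ is not the root. If $b^*<b$,
then $b^*,b,c$ is a triangle, since $b$ is not bad for $c$. If $b^*>b$, then
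$a,b,b^*$ is a triangle, since $b$ is not bad for $a$. It remains to count the
bad neighbors.

\medskip\noindent
\textbf{Claim.} \emph{Let $x,v$ be neighbors of $y$, with $v$ strictly between
$x$ and $y$. If $v$ is bad for $y$, then $x\prec y\prec v$.}

\medskip
We treat the case $x<v<y$; the other case is its mirror image. We have $v^*<v$.
If $v^*\le x$, then \eqref{cap} applied to $v^*v,xy$ gives the edge $v^*y$,
although $v$ is bad for $y$. So $x<v^*<y$. Also $v^*\prec y$ by (B1), because $y$
is a neighbor of $v$.

Let $z$ be the first vertex of the interval $[x,y]$ to be discovered. Then
$z\ne y$, as $v^*\prec y$. Suppose that $x<z<y$. Then $z$ is not the root, and
$z^*$ lies outside $[x,y]$. If $z^*<x$, then \eqref{cap} applied to $z^*z,xy$
gives the edge $z^*y$, so $y\prec z$ by (B2). If $z^*>y$, we similarly get the
edge $xz^*$, so $x\prec z$. Both contradict the choice of $z$. Hence $z=x$, and
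so $x\prec v^*\prec y$. Finally, (B1) gives $y^*\preceq x\prec v^*$ and therefore
$y\prec v$. This proves the claim.

\medskip
If $x_1<x_2<x_3<y$ and all three $x_k$ were bad for $y$, the claim would give
$y\prec x_2$ from the pair $x_1,x_2$, and $x_2\prec y$ from the pair $x_2,x_3$.
So $y$ has at most two bad neighbors on its left, and likewise at most two on its
right.
\end{proof}

\begin{proof}[Proof of the cubic bound in Theorem~\ref{main}]
Apply Lemma~\ref{bfs} to each of the $\binom{\omega}{2}$ capped graphs $G_{ij}$.
Let $F$ be the spanning subgraph of $G$ formed by the edges marked at least once,
and let $H$ be the spanning subgraph formed by the other edges.

Each vertex marks at most $d=2\omega(\omega-1)$ edges in total. So every subgraph
of $F$ with $k\ge1$ vertices has at most $dk$ edges, and hence has a vertex of
degree at most $2d$. Greedy coloring gives $\chi(F)\le2d+1=(2\omega-1)^2$.

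Next we show that $p(ab)<p(bc)$ whenever $ab,bc\in E(H)$ and $a<b<c$. Suppose
instead that $i=p(bc)\le p(ab)=j$. Then $ab,bc$ are unmarked edges of $G_{ij}$,
so $G_{ij}$ contains a triangle $w<b<c$ or a triangle $a<b<w$. By
Lemma~\ref{ranks}, the first has $p(wb)<i$ and the second has $p(bw)>j$. Neither
is possible for an edge of $G_{ij}$.

Let $m(v)\in\{0,\dots,\omega-1\}$ be the largest rank of an edge of $H$ joining
$v$ to a vertex on its left, or $0$ if there is none. Every edge $uv$ of $H$ with
$u<v$ then has $m(u)<p(uv)\le m(v)$. So $m$ properly colors $H$, and the product
coloring gives $\chi(G)\le\chi(H)\chi(F)\le\omega(2\omega-1)^2$.
\end{proof}

\section{The exponential bound}

We prove that triangle-free capped graphs are $3$-colorable by strengthening the
induction hypothesis, in the spirit of Thomassen~\cite{Thomassen}. For vertex
sets, $A<B$ means that every vertex of $A$ lies to the left of every vertex
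of $B$.

\begin{lemma}\label{extend}
Let $G$ be a triangle-free capped graph whose vertex set is partitioned as
$L<I<R$, where $L$ and $R$ may be empty. Let $x$ be the first or last vertex of
$I$, and suppose that no vertex of $I-x$ has neighbors in both $L$ and $R$. Then
every proper $3$-coloring of $G[L\cup\{x\}\cup R]$ that is constant on $L$ and
constant on $R$ extends to a proper $3$-coloring of $G$.
\end{lemma}

\begin{proof}
Denote this instance by $(L,I,R;x)$. We use induction on $|I|$, and each smaller
instance refers to the subgraph induced by its three sets. The case $|I|=1$ is
trivial, so let $|I|\ge2$. Reversing the order if necessary, assume that
$x=\min I$.

If $x$ has no neighbor in $I$, give $x'=\min(I-x)$ a color not used on $L\cup R$,
and apply induction to $(L,I-x,R;x')$. Otherwise, let $y$ be the last neighbor of
$x$ in $I$.

Suppose that $y\ne\max I$, and put $I_1=\{v\in I:v\le y\}$ and
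$I_2=\{v\in I:v\ge y\}$. No edge $uv$ of $G[I]$ has $u<y<v$, since \eqref{cap}
applied to $xy,uv$ would give the edge $xv$. So it suffices to apply induction
first to $(L,I_1,R;x)$, which colors $y$, and then to $(L,I_2,R;y)$.

We may therefore assume that $y=\max I$. Every vertex $v$ with $x<v<y$ has the
following properties.
\begin{itemize}
\item[(a)] Each neighbor $\ell\le x$ of $v$ is adjacent to $y$, and each neighbor
$r\ge y$ of $v$ is adjacent to~$x$.
\item[(b)] The vertex $v$ does not have both a neighbor $\ell\le x$ and a
neighbor $r\ge y$.
\end{itemize}
Indeed, (a) follows from \eqref{cap} and the edge $xy$. If (b) failed, then
$\ell y$ would be an edge by (a), and \eqref{cap} applied to $\ell y,vr$ would
make $\ell,v,r$ a triangle.

We now color $y$ and move $x$ or $y$ out of $I$. In each of the three cases
below, (b) shows that the smaller instance satisfies the hypothesis on neighbors.

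\smallskip\noindent
\emph{Case 1: $y$ has no neighbor in $L$.} By (a), there are no edges between $L$
and $I-x$, so we may ignore $L$. Give $y$ a color not used on $\{x\}\cup R$, and
apply induction to $(\{x\},I-x,R;y)$.

\smallskip
In the remaining cases $y$ has a neighbor $\ell\in L$, and hence none in $R$.

\smallskip\noindent
\emph{Case 2: $x$ has no neighbor in $R$.} By (a), there are no edges between $I$
and $R$, so we may ignore $R$. Give $y$ a color not used on $L\cup\{x\}$, and
apply induction to $(L,I-y,\{y\};x)$.

\smallskip\noindent
\emph{Case 3: $x$ has a neighbor $r\in R$.} Then \eqref{cap} applied to
$\ell y,xr$ gives the edge $\ell r$. So the color of $R$ differs both from the
color of $L$ and from the color of $x$. Give $y$ the color of $R$, and apply
induction to $(L,I-y,\{y\}\cup R;x)$.
\end{proof}

\begin{proof}[Proof of the exponential bound in Theorem~\ref{main}]
By Lemma~\ref{ranks}, each of the $\omega-1$ graphs $G_{ii}$ is capped and
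triangle-free. By Lemma~\ref{extend} with $L=R=\varnothing$, it has a proper
$3$-coloring $\varphi_i$. Every edge of $G$ lies in some $G_{ii}$, so
$v\mapsto(\varphi_1(v),\dots,\varphi_{\omega-1}(v))$ properly colors $G$ with at
most $3^{\omega-1}$ colors.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DKMW}
J.~Davies, T.~Krawczyk, R.~McCarty and B.~Walczak,
Colouring polygon visibility graphs and their generalizations,
\emph{J. Combin. Theory Ser. B} 161 (2023); arXiv:2103.07803.

\bibitem{Thomassen}
C.~Thomassen, Every planar graph is $5$-choosable,
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Wang}
H.~Wang, A cubic chromatic bound for capped graphs,
arXiv:2610.37578 (2026).

\end{thebibliography}

\end{document}
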